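\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsthm,amsmath,mathrsfs,xcolor,hyperref}
\definecolor{Turquoise}{rgb}{0,0.68,0.38}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\dfn}[1]{\textcolor{Turquoise}{\emph{#1}}}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\WW}{\mathscr W}
\newcommand{\MM}{\mathcal M}
\newcommand{\cA}{\mathcal A}
\newcommand{\cS}{\mathcal S}
\newcommand{\cD}{\mathcal D}

\begin{document}

\title{Stripes and Young Diagrams from Demazure Products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Demazure product of a large random pipe dream converges to a permuton, yet its plot is visibly striped. Defant asked for a rigorous account of these stripes and for the local limit. We give both, throughout the liquid region of an order-convex shape. Our main result is a limit shape theorem for the Robinson--Schensted diagram. The diagram has width of order $n^{1/3}$ and height of order $n^{2/3}$, whereas both are of order $n^{1/2}$ for permutations sampled from the same permuton. Its limit solves a variational problem with a universal surface tension defined by the Airy sheet. We also show that the longest increasing and decreasing subsequences have lengths $n^{1/3+o(1)}$ and $n^{2/3+o(1)}$. Finally, seen from a typical point, the plot converges to a single decreasing sequence whose gaps are first-passage times of random walks.
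\end{abstract}

\maketitle

\section{Introduction}

\subsection{Permutons and Stripes}
The \dfn{plot} of a permutation $u\in\mathfrak S_n$ is the set of points $(i,u(i))$. A \dfn{permuton} is a probability measure on $[0,1]^2$ with uniform marginals, and permutons are the weak limits of rescaled plots. Such a limit says nothing about how the points are arranged below the macroscopic scale.

The classical probe of this finer structure is the Robinson--Schensted correspondence. For a subset $\mathcal P$ of a plot, let $D_k(\mathcal P)$ be the largest size of a union of $k$ decreasing subsequences of $\mathcal P$. By Greene's theorem \cite{Greene}, this is the total length of the first $k$ columns of the Robinson--Schensted diagram of $\mathcal P$. For a uniformly random permutation, the diagram has a limit shape after both axes are divided by $\sqrt n$ \cite{LS,VK}. Sj\"ostrand \cite{Sjostrand} extended this to permutations sampled from an arbitrary density, where the limit is given by a variational problem.

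Morales, Panova, Petrov, and Yeliussizov \cite{MPPY} found the permuton limit of the Demazure product of a random pipe dream in a staircase. Defant \cite{Defant} treated all order-convex shapes. He observed that the plots are striped and asked for an explanation and for their local limits \cite[Section~6.3]{Defant}. We will see that the stripes change even the scale of the Robinson--Schensted diagram.

\subsection{Demazure Products of Random Pipe Dreams}
We use the model of \cite{Defant}. Let $\mathfrak L_c$ be the line $x-y=c$. A \dfn{box} is a unit lattice square, and its \dfn{content} is the $c$ for which $\mathfrak L_c$ contains its southwest corner. Let $\Lambda_\swarrow$ and $\Lambda_\nearrow$ be lattice paths from $\mathfrak L_0$ to $\mathfrak L_n$ with south and east steps, the first weakly southwest of the second. The boxes between them with contents in $[n-1]$ form an \dfn{order-convex shape}.

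Fix $p\in(0,1)$, and put $q=1-p$. Independently, make each box a \dfn{cross} with probability $p$ and a \dfn{bump} otherwise. Start from the identity permutation and visit the boxes from southwest to northeast. At a cross of content $c$, put the entries in positions $c$ and $c+1$ in decreasing order. The result $u_n\in\mathfrak S_n$ is the \dfn{Demazure product} of this pipe dream.

Let $A_j$ be the vertex of $\Lambda_\swarrow$ on $\mathfrak L_j$, and let $B_i$ be the vertex of $\Lambda_\nearrow$ on $\mathfrak L_i$. We assume that their first coordinates are $n\varphi(j/n)+o(n^{2/3})$ and $n\psi(i/n)+o(n^{2/3})$, uniformly, for fixed piecewise smooth functions $\varphi\le\psi$. The staircase has $\varphi(y)=0$ and $\psi(x)=x$.

For $M,N>0$ with $q<M/N<1/q$, set
\begin{equation}\label{eq:par}
\alpha=\frac{\sqrt{qN/M}-q}{p},\quad \beta=\frac{\sqrt{qM/N}-q}{p},\quad g=M\alpha+N\beta,\quad \chi=\big(M\alpha(1-\alpha)(1-\alpha-\beta)\big)^{1/3}.
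\end{equation}
At a point $(x,y)$, we evaluate these at $N=\psi(x)-\varphi(y)$ and $M=N+y-x$, and we write $\mathsf c$ for the resulting value of $\chi$. The point is \dfn{liquid} if $q<M/N<1/q$ and $M-g<\min\{y,1-x\}$.

Throughout, $\WW$ is a closed axis-parallel rectangle of liquid points near which $\psi(x)$ and $\varphi(y)$ are smooth, and $\mathcal P_n$ is the part of the plot of $u_n$ in $n\WW$. Put
\begin{align*}
\mathsf v_1&=\psi'(x)\beta(1-\beta)+(1-\psi'(x))\alpha(1-\alpha),& \ell_1&=2\mathsf c^2/\mathsf v_1,\\
\mathsf v_2&=\varphi'(y)\beta(1-\beta)+(1-\varphi'(y))\alpha(1-\alpha),& \ell_2&=2\mathsf c^2/\mathsf v_2.
\end{align*}
The density of the limiting permuton on $\WW$ is $\rho=\partial_x\partial_yg=\mathsf v_1\mathsf v_2/(2\mathsf c^3)>0$.

\subsection{The Robinson--Schensted Shape}
Let $\cS$ be the Airy sheet of Dauvergne, Ortmann, and Vir\'ag \cite{DOV}. Its mixed derivative $\MM=\partial_x\partial_y\cS$ is a stationary random measure on $\RR^2$ of intensity $2$.

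A \dfn{step function} is a function $F\colon\RR^2\to\ZZ$ that is nondecreasing in each coordinate. Its discontinuity set $J(F)$ is a locally finite union of nonincreasing curves. For a measure $\mathcal N$, a rectangle $Q$, and $\xi\in(0,\infty)^2$, let
\[
V_{\mathcal N}(Q,\xi,\epsilon)=\sup\Big\{\mathcal N(J(F)\cap Q^\circ):\ \operatorname*{osc}_{z\in Q}\,(F(z)-\xi\cdot z)\le\epsilon|Q|^{1/2}\Big\},
\]
with $\sup\emptyset=0$. Define the \dfn{surface tension}
\[
\sigma(\xi)=\lim_{\epsilon\downarrow0}\limsup_{L\to\infty}\frac{\EE V_\MM([0,L]^2,\xi,\epsilon)}{2L^2}.
\]
This is the largest fraction of $\MM$ that can be covered by decreasing curves with horizontal and vertical densities $\xi_1$ and $\xi_2$. It does not depend on $p$ or on the shape.

\begin{theorem}\label{thm:shape}
For every $\kappa>0$, the ratio $D_{\lfloor\kappa n^{1/3}\rfloor}(\mathcal P_n)/n$ converges in probability to
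\[
\cD(\kappa)=\sup_f\iint_\WW\rho\cdot\sigma(\ell_1\partial_xf,\,\ell_2\partial_yf)\,\mathrm dx\,\mathrm dy,
\]
where $f$ ranges over the $C^1$ functions $\WW\to[0,\kappa]$ with positive partial derivatives. The function $\cD$ is concave, with $\cD(0+)=0$ and $\cD(\infty)=\iint_\WW\rho$.

Consequently, if the rows of the Robinson--Schensted diagram of $\mathcal P_n$ are divided by $n^{1/3}$ and the columns by $n^{2/3}$, then the diagram converges in probability to the region under the graph of $\cD'$, and no area is lost in the limit.
\end{theorem}

The least number of decreasing sequences that cover $\mathcal P_n$ is the length $\mathrm{LIS}(\mathcal P_n)$ of a longest increasing subsequence. Thus, the first statement below counts the stripes. The second measures the longest stripe, whose size we denote by $\mathrm{LDS}(\mathcal P_n)$.

\begin{theorem}\label{thm:exp}
There is a constant $c>0$ such that for every $\delta>0$, with probability tending to $1$,
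\[
cn^{1/3}\le\mathrm{LIS}(\mathcal P_n)\le n^{1/3+\delta}\quad\text{and}\quad cn^{2/3}\le\mathrm{LDS}(\mathcal P_n)\le n^{2/3+\delta}.
\]
\end{theorem}

\subsection{The Local Limit}
Let $(I,J)$ be a uniformly random point of $\mathcal P_n$, and evaluate $\alpha,\beta$ at $(I/n,J/n)$. Let $v_i=\beta(1-\beta)$ if the $i$-th step of $\Lambda_\nearrow$ goes east, and let $v_i=\alpha(1-\alpha)$ otherwise. Take independent variables $e_i$ that equal $1$, $-1$, $0$ with probabilities $v_i$, $v_i$, $1-2v_i$. Put $I_0=I$ and, for $m\ge1$,
\[
I_m=\min\{i>I:e_{I+1}+\dots+e_i=m\},\qquad I_{-m}=\max\{i<I:e_i+\dots+e_{I-1}=m\}.
\]
Define $v'_j$ and $(J_m)$ from $\Lambda_\swarrow$ and $J$ in the same way, using independent randomness.

\begin{theorem}\label{thm:local}
Fix $r$. The total variation distance between the plot of $u_n$ and the set $\{(I_m,J_{-m}):m\in\ZZ\}$, both restricted to $[I-r,I+r]\times[J-r,J+r]$ and taken jointly with $(I,J)$, tends to $0$.
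\end{theorem}

For the staircase, the limit is the range of a two-sided random walk that moves southeast, with independent coordinates. Its steps exceed $t$ with probability of order $t^{-1/2}$, so it has about $\sqrt r$ points within distance $r$ of the root. A permutation sampled from the permuton has no other points at bounded distance from a typical one.

Parts of this picture have predecessors. Each coordinate in Theorem~\ref{thm:local} is an analogue of a convoy in the TASEP speed process of Amir, Angel, and Valk\'o \cite{AAV}. The dimension $1/2$ and the link with Brownian local time were found for the Airy sheet in \cite{BGH,GH}. Aggarwal, Corwin, and Hegde \cite{ACH} proved that the colored stochastic six-vertex model, which includes our dynamics, converges to the Airy sheet along straight boundaries. Convergence of the height function does not control monotone subsequences, because they depend on the order of the points at all smaller scales. Our work is to control this order and to pass from the scale $n^{2/3}$ to the scale $n$.

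\subsection{Outline}
Section~\ref{sec:prelim} collects the results that we cite. Section~\ref{sec:stack} realizes the height function of $u_n$ as the top of a stack of functions obeying a sorting rule, and Section~\ref{sec:est} estimates this stack. Section~\ref{sec:count} counts the stripes in small blocks and identifies their scaling limit. Section~\ref{sec:shape} proves Theorems~\ref{thm:shape} and~\ref{thm:exp}, and Section~\ref{sec:local} proves Theorem~\ref{thm:local}. Section~\ref{sec:end} lists some questions that remain.

\section{Preliminaries}\label{sec:prelim}

\subsection{Shapes of Matrices}
Give every box of the plane an independent weight that equals $m\ge0$ with probability $pq^m$. We take the bumps to be the boxes of positive weight. A rectangle of boxes is then a matrix, so it has an RSK shape $\lambda$. We write $\mu_1\ge\mu_2\ge\cdots$ for the \emph{column} lengths of $\lambda$.

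By Greene's theorem, $\mu_1$ is the length of a longest chain of bumps going strictly northeast. Rotating the matrix by $180^\circ$ preserves $\lambda$. Deleting an outer row or column removes a horizontal strip from $\lambda$, so it lowers each $\mu_k$ by $0$ or $1$. We need two local rules \cite{Krattenthaler,BK}.
\begin{enumerate}
\item[(R1)] Let $\lambda^{11}$ be the shape of a matrix. Let $\lambda^{10}$, $\lambda^{01}$, $\lambda^{00}$ be the shapes after deleting its last row, its last column, or both. For $r\ge1$,
\[\lambda^{11}_{r+1}=\max\{\lambda^{10}_{r+1},\lambda^{01}_{r+1}\}+\min\{\lambda^{10}_r,\lambda^{01}_r\}-\lambda^{00}_r.\]
\item[(R2)] Let $\lambda^+$ be the shape of a matrix, and let $\lambda^-$ be the shape after deleting its first and last columns. The two shapes obtained by deleting only one of these columns are exchanged by the Bender--Knuth involution on $\lambda^+/\lambda^-$. The same holds for rows.
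\end{enumerate}
Rule (R2) expresses the fact that promotion is a product of Bender--Knuth involutions.

\subsection{The Schur Process}
For a rectangle with $M$ rows and $N$ columns, $\PP(\lambda)$ is proportional to $q^{|\lambda|}s_\lambda(1^M)s_\lambda(1^N)$. A \dfn{chain} is a sequence of rectangles in which each term arises from the previous one by adding an outer row or deleting an outer column. The following is a case of Dauvergne's hidden invariance \cite{Hidden}.

\begin{lemma}\label{lem:markov}
The shapes along a chain form a Markov chain. When a row is added, the new shape $\nu$ has probability proportional to $q^{|\nu|}s_\nu(1^N)$. When a column is deleted, it has probability proportional to $s_\nu(1^{N-1})$. In both cases $\nu$ differs from the old shape by a horizontal strip. The reversed chain obeys the same rules with rows and columns exchanged.
\end{lemma}

\begin{proof}
Given the shape of one rectangle, its two RSK tableaux are independent. Knuth equivalence is compatible with concatenation and with restriction to intervals of letters. Hence the later shapes depend only on the tableau of column labels and on the boxes directly above or below the rectangle. Similarly, the earlier shapes depend only on the other tableau and on the boxes directly to its left or right. This gives the Markov property. The transition laws follow from RSK and the rotation symmetry.
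\end{proof}

This Markov chain is a Schur process. Let the $t$-th rectangle have size $M_t\times N_t$, and put $\Phi_t(w)=(1+\sqrt q/w)^{M_t}(1+\sqrt q\,w)^{-N_t}$. By \cite{OR}, the points $(t,\mu_k(t)-k)$ form a determinantal process with kernel
\begin{equation}\label{eq:kernel}
\mathsf K(s,x;t,y)=\frac1{(2\pi\mathrm i)^2}\oint\!\!\oint\frac{w^y\,\Phi_t(w)}{(w')^{x+1}\Phi_s(w')}\,\frac{\mathrm dw\,\mathrm dw'}{w'-w}.
\end{equation}
The contours are circles near the unit circle, and $w$ is on the inner one exactly when $t\le s$. At a single time, the points are the holes of a reflected Meixner ensemble \cite{Johansson}. The number of points in a half-line is therefore a sum of independent Bernoulli variables \cite{HKPV}.

\subsection{The Airy Sheet}
The sheet $\cS$ is continuous. The field $\cS(x,y)+(x-y)^2$ is stationary in each variable, with Tracy--Widom GUE marginals \cite{DOV}. It is mixing under diagonal shifts \cite[Proposition~2.6]{Times}.

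Let $\cA_1>\cA_2>\cdots$ be the parabolic Airy line ensemble \cite{CH}, and let $\tilde\cA_k(t)=\cA_k(-t)$. For $y\ge0$, put
\[\cA[k\to y]=\max\Big\{\sum_{l=1}^k\big(\cA_l(t_{l-1})-\cA_l(t_l)\big):0=t_k\le\dots\le t_0=y\Big\}.\]
Dauvergne and Syed \cite[Theorem~1.1]{DS} proved that $\cA$ and $\cS$ can be coupled so that
\begin{equation}\label{eq:DS}
\cS(x,y)=\sup_{k\ge1}\big(\cA_k(0)+\tilde\cA[k\to x]+\cA[k\to y]\big)\qquad(x,y\ge0).
\end{equation}

\section{A Stack of Height Functions}\label{sec:stack}

Consider the rectangle with southwest corner $A_j$ and northeast corner $B_i$. Let $M$ and $N$ be its height and width, and let $\mu_k(i,j)$ be the column lengths of its shape. Increasing $i$ adds a column on the right or deletes the top row. Increasing $j$ adds a row at the bottom or deletes the left column. In particular, any path along which $i$ decreases and $j$ increases is a chain.

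The next lemma is a form of the known link between Demazure products and longest chains \cite{Tiskin}.

\begin{lemma}\label{lem:height}
If $M,N>0$, then $\#\{i'>i:u_n(i')\le j\}=\min\{M-\mu_1(i,j),\,j,\,n-i\}$.
\end{lemma}

\begin{proof}
Fix $j$. At each stage of the construction of $u_n$, let $h(c)$ count the entries at most $j$ in positions greater than $c$. A cross of content $c$ replaces $h(c)$ by $\min\{h(c-1),h(c+1)+1\}$, which is at least the old value. A bump does nothing.

Record these numbers at the lattice vertices. They are then first-passage times, where an east step costs $0$, a north step costs $1$, and a diagonal step through a bump costs $0$. The boundary values are $(j-c)_+$ at $A_c$, $j$ on $\mathfrak L_0$, and $0$ on $\mathfrak L_n$. The least cost of a path in the plane from $A_j$ to $B_i$ is $M-\mu_1$.

A path from $A_c$ with $c<j$ meets the vertical ray above $A_j$, and going straight to that point from $A_j$ costs no more. For $c>j$, use the horizontal ray instead. Finally, a path through $\mathfrak L_0$ costs at least $j$, and a path through $\mathfrak L_n$ costs at least $n-i$. Since $h(i)\le\min\{j,n-i\}$ always, the formula follows.
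\end{proof}

By Lemma~\ref{lem:one} below, the minimum is attained by its first term throughout a fixed neighborhood of $\WW$ scaled by $n$, except on an event of probability $O(n^{-m})$ for every $m$. We disregard that event from now on. Since $M$ is a function of $i$ plus a function of $j$, the number of points of the plot in $(i,i']\times(j,j']$ is
\begin{equation}\label{eq:count}
\mu_1(i',j')+\mu_1(i,j)-\mu_1(i,j')-\mu_1(i',j).
\end{equation}

The whole stack obeys one local rule, whatever the boundary steps are. It has the form of van Leeuwen's rule \cite{vL}.

\begin{lemma}\label{lem:sort}
Write $\mu^{ab}=\mu(i+a,j+b)$ and $\nu=\mu^{10}+\mu^{01}-\mu^{00}$. The entries of $\mu^{11}$ that are at least $2$ are the entries of $\nu$ that are at least $2$, sorted in decreasing order.
\end{lemma}

\begin{proof}
Suppose both steps enlarge the rectangle. Then $\nu_k\ge r+1$ either when one of $\mu_k^{10},\mu_k^{01}$ is at least $r+1$, or when $\mu_k^{00}=r-1$ and $\mu^{10}_k=\mu^{01}_k=r$. The number of such $k$ is the right-hand side of (R1).

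If both steps shrink the rectangle, the number of $k$ with $\nu_k\ge r$ is \[\min\{\lambda^{10}_r,\lambda^{01}_r\}-\big(\lambda^{00}_{r+1}-\max\{\lambda^{10}_{r+1},\lambda^{01}_{r+1}\}\big).\] This equals $\lambda^{11}_r$ by (R1) for the rotated matrix.

In the two remaining cases, $\mu^{10}$ and $\mu^{01}$ are the shapes $\lambda^\pm$ of (R2). Passing from $\mu^{00}$ to $\nu$ toggles each cell that is alone in its column of $\lambda^+/\lambda^-$. Sorting then left-justifies the chosen cells in each row. This is the Bender--Knuth involution.
\end{proof}

The rule can be solved by a discrete counterpart of \eqref{eq:DS}. Fix $(i,j)$, and let
\[
X_k(a)=\max_{k\ge k_1\ge\dots\ge k_a\ge1}\ \sum_{s=1}^a\big(\mu_{k_s}(i+s,j)-\mu_{k_s}(i+s-1,j)\big).
\]
Define $Y_k(b)$ in the same way from $\mu(i,j+\cdot)$. Write $G_k=\mu_k-\mu_{k+1}$.

\begin{lemma}\label{lem:dtm}
If $\mu_K\ge4$ on the block $[i,i+a]\times[j,j+b]$, then
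\begin{equation}\label{eq:dtm}
\mu_1(i+a,j+b)\ge\max_{k\le K}\big(\mu_k(i,j)+X_k(a)+Y_k(b)\big).
\end{equation}
If $G_K\ge4$ on the block, then equality holds, and $(i,i+a]\times(j,j+b]$ contains no increasing subsequence of length $K$.
\end{lemma}

\begin{proof}
Take $i=j=0$ and keep only the first $K$ coordinates. After adding a function of $s$ and a function of $t$ to every $\mu_k(s,t)$, we may assume that all steps lie in $\{0,1\}^K$. By Lemma~\ref{lem:sort}, in each unit square $\mu^{11}$ is at least the sorted vector $(\nu_1,\dots,\nu_K)$, with equality if $G_K\ge4$.

Let $T_k(s,t)$ be defined like $X_k$, using the steps from $(s,t)$ to $(a,t)$, and put $U_k=\mu_k+T_k$. Then $T_k$ is nondecreasing in $k$, and
\[U_k(s,t)=\max_{l\le k}\big(\mu_k(s,t)-\mu_l(s,t)+U_l(s+1,t)\big).\]
By downward induction on $s$, this shows that $U_k$ is nonincreasing in $k$. We claim that
\begin{equation}\label{eq:claim}
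U_k(s,t+1)\ge\max_{l\ge k}\big(\mu_l(s,t+1)+T_l(s,t)\big).
\end{equation}
For $s=a$, this is an equality. Assume it for $s+1$. In the unit square at $(s,t)$, write $T=T(s+1,t)$. The recursion for $U$ shows that the left side of \eqref{eq:claim} is at least
\[\max_r\big(\mu^{01}_{\max\{k,r\}}-\mu^{01}_r+T_r+\mu^{11}_r\big).\]
The right side is the same expression with $\nu_r$ in place of $\mu^{11}_r$.

If $r<r'$ and $\nu_r<\nu_{r'}$, then $\mu^{10}_r=\mu^{10}_{r'}$ and $\mu^{01}_r=\mu^{01}_{r'}$. The monotonicity of $T$ and of $\mu^{10}+T$ then gives $T_r=T_{r'}$. Thus, sorting $\nu$ only permutes indices on which the other terms are constant, and it does not change the maximum. This proves \eqref{eq:claim}, with equality if $G_K\ge4$. Iterating \eqref{eq:claim} at $s=0$ and using $U_1(0,b)=\mu_1(a,b)$ gives \eqref{eq:dtm}.

In the case of equality, $\mu_1$ is a maximum of $K$ functions, each of the form $x_k(s)+y_k(t)$. Suppose $z_1<\dots<z_K$ are increasing points of the plot, and let $z_0=(0,0)$. Two of $z_0,\dots,z_K$ share a maximizing index. The expression \eqref{eq:count} for the rectangle between them is then at most $0$, although this rectangle contains a point. This is a contradiction.
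\end{proof}

\section{Estimates for the Stack}\label{sec:est}

In this section, $(M/n,N/n)$ ranges over a compact subset of $\{0<qN<M<N/q\}$. The quantities in \eqref{eq:par} are evaluated at $(M,N)$, so $\chi\asymp n^{1/3}$. Constants may depend on the compact set and on the fixed integers $k,m$. We write $\|\cdot\|_m$ for the $L^m$ norm.

\begin{lemma}\label{lem:one}
The following statements hold.
\begin{enumerate}
\item[(a)] We have $\|\mu_k-g\|_m\le Cn^{1/3}$.
\item[(b)] For $\epsilon\ge n^{-1/3}$ and $k\ge2$, we have $\PP(\mu_1-\mu_k\le\epsilon n^{1/3})\le C\epsilon^{k^2-2}$.
\item[(c)] Take finitely many rectangles in a chain, with sizes $(M+\Delta M,N+\Delta N)$. Suppose that for each of them
\[\frac{\alpha(1-\alpha)\Delta M-\beta(1-\beta)\Delta N}{2\chi^2}\to\tau\]
for some $\tau$, with $\Delta M,\Delta N=O(n^{2/3})$. Then the variables $(\mu_k-g-\alpha\Delta M-\beta\Delta N)/\chi$ converge jointly in law to the corresponding $\cA_k(\tau)$.
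\end{enumerate}
\end{lemma}

\begin{proof}
Put $z=(\sqrt M-\sqrt{qN})/(\sqrt N-\sqrt{qM})$, so that $\alpha=\sqrt q/(z+\sqrt q)$ and $\beta=\sqrt qz/(1+\sqrt qz)$. Let $S(w)=\log(w^g\Phi(w))$. The function $wS'(w)$ is rational of degree $2$ and has a double zero at $z$. With $w=ze^{-\omega/\chi}$, we have
\[S(w)=S(z)+\omega^3/3+O(|\omega|^4n^{-1/3})\]
near $z$.

From the upper half-plane, the boundary values of $\operatorname{Im}S$ on $(0,\infty)$, $(-\sqrt q,0)$, $(-1/\sqrt q,-\sqrt q)$, $(-\infty,-1/\sqrt q)$ are $0$, $\pi(g-M)<0$, $\pi g>0$, $\pi(g-N)<0$. Hence the two arcs of $\{\operatorname{Im}S=0\}$ that leave $z$ into this half-plane end at $-\sqrt q$ and $-1/\sqrt q$. Along the first, $\operatorname{Re}S$ decreases, and along the second it increases. We deform the $w$ and $w'$ contours in \eqref{eq:kernel} to these arcs and their conjugates. Outside a small fixed neighborhood of $z$, the integrand gains a factor $e^{-cn}$.

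Let $1\le t\le n^{c_0}$ with $c_0$ small, and let $x,y$ be within $t\chi$ of $g$. Near $z$, we let the $\omega$ contour consist of the segment $\{\operatorname{Re}\omega=1/t,\ |\operatorname{Im}\omega|\le2t\}$ continued by rays in the directions $\pm\pi/3$. The $\omega'$ contour is its negative. For $|\xi|\le t$, the function $|\exp(\omega^3/3-\xi\omega)|$ is bounded on the segment and is $O(e^{-s^3/3})$ at distance $s$ along the rays. Also $|\omega-\omega'|\ge2/t$.

Each difference operator applied to $z^{x-y}\mathsf K(x,y)$ inserts a factor $O((|\omega|+|\omega'|)/\chi)$. Therefore,
\begin{equation}\label{eq:diff}
\big|\nabla_x^d\nabla_y^{d'}\,z^{x-y}\mathsf K(x,y)\big|\le Ct^Cn^{-(1+d+d')/3}.
\end{equation}

The expected number of points in $[x,\infty)$ is the integral \eqref{eq:kernel} with $y=x$ and an extra factor $w'/(w'-w)$. For $x=g-t\chi$, it is within $Ct^Cn^{-1/3}$ of the corresponding quantity for the Airy process, which is asymptotic to $\frac2{3\pi}t^{3/2}$. For $x=g+t\chi$, moving the segments to $\operatorname{Re}\omega=\pm1$ bounds it by $Ct^Ce^{-2t}$. The count is a sum of independent Bernoulli variables, so we obtain $\PP(|\mu_k-g|>t\chi)\le Ce^{-ct}$ for $t\le n^{c_0}$. Since $\mu_k\le M$, this proves (a).

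A divided difference at integer nodes is an average of consecutive ones. Thus \eqref{eq:diff} bounds the $k$-point correlation function in this range by $Ct^Cn^{-k^2/3}\prod_{a<b}(x_a-x_b)^2$. Summing over clusters of diameter $O(\epsilon n^{1/3})$ gives $Ct^C\epsilon^{k^2-1}$. Take $t$ to be a small power of $1/\epsilon$ and add the tail bound. This proves (b).

For (c), changing the size and recentering multiplies the integrand by a constant times $e^{\tau\omega^2+o(1)}$. For the other order of the contours, the residue at $w=w'$ is a transition probability of a Bernoulli walk, up to conjugation. By the local central limit theorem, it converges to the heat kernel. So \eqref{eq:kernel} converges locally uniformly, up to conjugation, to the extended Airy kernel that defines $\cA$. Together with (a), this gives (c).
\end{proof}

The next proof uses the resampling idea of Corwin and Hammond \cite{CH}. Let $g(i,j)$ be the value of $g$ for the rectangle at $(i,j)$.

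\begin{lemma}\label{lem:mod}
On every block of side $r\le Cn^{2/3}$, the oscillation of $\mu_k-g$ has $L^m$ norm $O(\sqrt r)$.
\end{lemma}

\begin{proof}
By Kolmogorov chaining, it suffices to bound a single increment along a row or a column of the block. Its law depends only on the sizes of the two rectangles, by Lemma~\ref{lem:markov}. We may therefore reorder the steps and assume that only $N$ changes, say from $N_0$ to $N_0+r$. The case where only $M$ changes is symmetric.

Let $\Sigma(s)=\mu_1+\dots+\mu_k$ at width $N_0+s$, and take $T\ge r$ of order $n^{2/3}$. Condition on the shapes at times $0$ and $T$ and on all the paths $\mu_l$ with $l>k$. The top $k$ paths are then uniform among weakly ordered paths with steps in $\{0,1\}$ that stay above $\mu_{k+1}$. By the FKG inequality, dropping this last constraint makes them stochastically smaller.

Without that constraint, the increments of $\Sigma$ are exchangeable, because skew Schur functions are symmetric. They lie in $[0,k]$. Hoeffding's inequality for sampling without replacement \cite{Hoeffding} gives
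\[
\PP\Big(\Sigma(r)-\Sigma(0)\le\tfrac rT\big(\Sigma(T)-\Sigma(0)\big)-hk\sqrt r\Big)\le e^{-2h^2}.
\]
By Lemma~\ref{lem:one}(a) and the smoothness of $g$, the term $\frac rT(\Sigma(T)-\Sigma(0))$ differs from the increment of $kg$ over $[0,r]$ by $O(rn^{-1/3})=O(\sqrt r)$ in $L^m$. This bounds the negative part of the increment of $\Sigma-kg$. The same argument, run backward on $[r-T,r]$, bounds the positive part. Finally, $\mu_k$ is a difference of two such sums.
\end{proof}

\section{Stripes at the Scale $n^{2/3}$}\label{sec:count}

Small blocks rarely meet more than one stripe. The exponent below is not sharp; compare Hammond's bounds for disjoint polymers \cite{Hammond}.

\begin{proposition}\label{prop:block}
Let $K\ge2$ and $n^{-2/3}\le\eta\le1$. A block of side $\eta n^{2/3}$ in $n\WW$ contains an increasing subsequence of length $K$ with probability $O(\eta^{K+1})$. The number of points in the block has $L^m$ norm $O(n^{1/3})$.
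\end{proposition}

\begin{proof}
Suppose there is such a subsequence. By Lemma~\ref{lem:dtm}, each of $G_1,\dots,G_K$ is at most $3$ somewhere on the block. By Lemma~\ref{lem:mod}, except with probability $O(\eta^{K+1})$, we then have $\mu_1-\mu_{K+1}\le C\eta^{0.45}n^{1/3}$ at the corner of the block. Apply Lemma~\ref{lem:one}(b), noting that $0.45((K+1)^2-2)\ge K+1$. The second statement follows from \eqref{eq:count} and Lemma~\ref{lem:one}(a).
\end{proof}

Let $\MM_n$ give mass $n^{-1/3}$ to each point of the plot scaled by $n^{-2/3}$. The window becomes $\Omega_n=n^{1/3}\WW$. Let $\MM^{x,y}$ be $\mathsf c$ times the image of $\MM$ under $(s,t)\mapsto(\ell_1s,\ell_2t)$. Its intensity is $2\mathsf c/(\ell_1\ell_2)=\rho(x,y)$.

\begin{proposition}\label{prop:airy}
If $z_n\in\Omega_n$ and $n^{-1/3}z_n\to(x,y)$, then $\MM_n(z_n+\cdot)$ converges in law to $\MM^{x,y}$ on compact subsets of $[0,\infty)^2$.
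\end{proposition}

\begin{proof}
Let $(i,j)$ be the lattice point nearest to $n^{2/3}z_n$. Evaluate $\mu_k$ at $(i+\ell_1sn^{2/3},\,j+\ell_2tn^{2/3})$, and center and scale it as in Lemma~\ref{lem:one}(c). By our assumption on the boundary paths, the corresponding parameter is $\tau=t-s$. By Lemmas~\ref{lem:one} and~\ref{lem:mod}, these random functions of $(s,t)$ are tight, and their limits are continuous.

Take a subsequential limit, and call its top function $\cS'$. The two half-axes form a chain, so the limit on them is a copy of $\cA$. Passing to the limit in \eqref{eq:dtm} for each $K$ shows that $\cS'\ge\cS$, where $\cS$ is defined from this copy by \eqref{eq:DS}. At each point, $\cS'(s,t)$ and $\cS(s,t)$ both have the law of $\cA_1(t-s)$. Hence $\cS'=\cS$. The centering cancels in \eqref{eq:count}, which proves the claim.
\end{proof}

\section{The Limit Shape}\label{sec:shape}

If $F$ is a step function with values in $[0,k]$, then $J(F)$ contains no $k+1$ increasing points. Conversely, suppose a subset of the plot has no $k+1$ increasing points. Let $F(z)$ be the length of its longest increasing subsequence weakly southwest of $z$. Then $F$ takes values in $[0,k]$ and jumps at each point of the subset. Therefore,
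\begin{equation}\label{eq:Dk}
D_k(\mathcal P_n)/n=n^{-2/3}\max_{0\le F\le k}\MM_n(J(F)\cap\Omega_n).
\end{equation}
This reformulation follows Sj\"ostrand \cite{Sjostrand}. We treat \eqref{eq:Dk} as a homogenization problem. A step function given only on a rectangle is extended to the plane by nearest-point projection.

By Proposition~\ref{prop:block} and the Cauchy--Schwarz inequality, we have the following bound.
\begin{itemize}
\item[($*$)] A random family of unit lattice squares that covers an expected fraction $\gamma$ of $\Omega_n$ has expected $\MM_n$-mass $O(\sqrt\gamma\,n^{2/3})$.
\end{itemize}

\subsection{The Surface Tension}
We begin with a standard cutoff construction.

\begin{lemma}\label{lem:glue}
Let $\Gamma$ be a function whose partial derivatives are at least $\delta>0$. Take non-overlapping rectangles $Q$ and step functions $F_Q$ with $\operatorname{osc}_Q(F_Q-\Gamma)\le h$. There is a step function $F$ with $|F-\Gamma|\le h+3$ that has the same jumps as $F_Q$ at all points of $Q$ farther than $(h+2)/\delta$ from $\partial Q$.
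\end{lemma}

\begin{proof}
Add an integer to $F_Q$ so that $|F_Q-\Gamma|\le h+1$ on $Q$. Put $b=\min\{\delta\operatorname{dist}(\cdot,\partial Q),h+2\}$, so that $\Gamma\pm b$ is nondecreasing. On $Q$, let $F$ be the median of $\lfloor\Gamma-b\rfloor$, $F_Q$, and $\lfloor\Gamma+b\rfloor$. Elsewhere let $F=\lfloor\Gamma\rfloor$. These definitions agree on each $\partial Q$.
\end{proof}

\begin{lemma}\label{lem:cell}
The function $\sigma$ is continuous and nondecreasing on $(0,\infty)^2$, and $\sigma(\theta\xi)\ge\theta\sigma(\xi)$ for $0<\theta<1$. For every rectangle $Q$ and every $\xi$,
\[
\lim_{\epsilon\downarrow0}\limsup_{L\to\infty}\EE\left|\frac{V_\MM(LQ,\xi,\epsilon)}{2|LQ|}-\sigma(\xi)\right|=0.
\]
\end{lemma}

\begin{proof}
Adding $\lfloor\xi'\cdot z\rfloor$ to a step function destroys no jumps. Thus, for any measure and any large rectangle $Q'$,
\begin{equation}\label{eq:mono}
V(Q',\xi,\epsilon)\le V(Q',\xi+\xi',2\epsilon)\qquad(\xi'\ge0).
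\end{equation}
In particular, $\sigma$ is nondecreasing. If $U$ is uniform in $[0,1]$, then each jump of $F$ survives in $\lfloor\theta F+U\rfloor$ with probability at least $\theta$. This gives $\sigma(\theta\xi)\ge\theta\sigma(\xi)$. These two properties imply continuity.

Fill $LQ$ with translates of a fixed square of side $L'$. Choose near-optimal functions in them with tolerance $\epsilon'$, and glue them by Lemma~\ref{lem:glue} with $\Gamma(z)=\xi\cdot z$. The result satisfies any fixed tolerance $\epsilon$ once $L$ is large. We lose only the mass in layers of relative area $O(\epsilon'+1/L')$. The lattice of translations contains a diagonal shift, so it acts ergodically. Choosing $\epsilon'$ small and $L'$ suitably large, the ergodic theorem gives
\[\frac{V_\MM(LQ,\xi,\epsilon)}{2|LQ|}\ge\sigma(\xi)-o(1)\quad\text{in probability as }L\to\infty.\]
Next, fill a much larger square with translates of $LQ$, glue, and take expectations. This shows that the expectation of the same ratio is at most $\sigma(\xi)+O(\epsilon+1/L)$. The two bounds prove the last statement.
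\end{proof}

Write $\sigma_{x,y}(\xi)=\rho\cdot\sigma(\ell_1\xi_1,\ell_2\xi_2)$. The following lemma is where the microscopic order of the points matters.

\begin{lemma}\label{lem:transfer}
Let $Q_n\subset\Omega_n$ be squares of side $L$ with $n^{-1/3}Q_n\to(x,y)$. For every compact $\mathcal K\subset(0,\infty)^2$,
\[
\lim_{\epsilon\downarrow0}\limsup_{L\to\infty}\limsup_{n\to\infty}\EE\sup_{\xi\in\mathcal K}\big|L^{-2}V_{\MM_n}(Q_n,\xi,\epsilon)-\sigma_{x,y}(\xi)\big|=0.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:mono} and the continuity of $\sigma$, it suffices to treat one $\xi$. Translate $Q_n$ to $Q=[0,L]^2$. By Proposition~\ref{prop:airy}, we can couple so that $\MM_n\to\mathcal N=\MM^{x,y}$ almost surely. The masses $\MM_n(Q)$ are bounded in $L^2$. In view of Lemma~\ref{lem:cell}, it remains to show that, in probability,
\[
V_{\mathcal N}(Q,\xi,\epsilon/2)-o(1)\le V_{\MM_n}(Q,\xi,\epsilon)\le V_{\mathcal N}(Q,\xi,2\epsilon)+o(1).
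\]
Since $\cS$ is continuous, $\mathcal N$ gives no mass to any horizontal or vertical line.

For the upper bound, take near-optimal functions $F_n$. After adding integers and passing to a subsequence, they converge almost everywhere in $Q$ to a step function $F$. If $F$ is constant near an interior point, then by monotonicity so is $F_n$ for large $n$, on a fixed smaller neighborhood. Hence $J(F_n)\cap Q$ eventually lies in any given neighborhood of $J(F)\cup\partial Q$. Weak convergence gives the bound.

For the lower bound, fix a small $\eta_0$. Cover $Q$ by $O(\eta_0^{-2})$ overlapping blocks of side $2\eta_0$. By Proposition~\ref{prop:block} with $K=2$, except with probability $O(\eta_0)$, there is no increasing pair of points in $Q$ within $\ell^\infty$-distance $\eta_0$.

Let $F$ be near-optimal for $\mathcal N$, and let $\mathcal C$ be the boundary of one of its finitely many nontrivial sublevel sets $\mathcal I$. Consider the points of the plot in $Q$ within distance $\eta<\eta_0/4$ of $\mathcal C$. Suppose two of them form an increasing pair $z<z'$. One coordinate differs by more than $\eta_0$, say the first. Since $\mathcal C$ is nonincreasing, its height is within $\eta$ of $z_2$ everywhere over the interval $(z_1+\eta,z_1'-\eta)$. This interval contains a multiple of $\eta_0/4$.

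It follows that we can destroy all increasing pairs by deleting the points in $O(L/\eta_0)$ horizontal and vertical strips of width $2\eta$, determined by $\mathcal C$. The $\mathcal N$-mass of these strips tends to $0$ with $\eta$. Let $\mathcal I'$ be the union of $\mathcal I-(2\eta,2\eta)$ and the southwest quadrants at the remaining points. All of these points lie on $\partial\mathcal I'$, and $\mathcal I'\subset\mathcal I+(2\eta,2\eta)$. Replacing every $\mathcal I$ by $\mathcal I'$ gives a step function that satisfies the tolerance $\epsilon$ when $\eta$ is small. Let $n\to\infty$, then $\eta\to0$, then $\eta_0\to0$.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:shape} and~\ref{thm:exp}}
The inequality $\sigma(\theta\xi)\ge\theta\sigma(\xi)$ gives $\cD(\theta\kappa)\ge\theta\cD(\kappa)$, so $\cD$ is continuous on $(0,\infty)$. Put $k=\lfloor\kappa n^{1/3}\rfloor$. Whenever we sum over tiles below, we apply Lemma~\ref{lem:transfer} at each $(x,y)$ and use dominated convergence.

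\smallskip
\emph{Lower bound.} Let $f$ be admissible for some $\kappa'<\kappa$, and put $\Gamma(z)=n^{1/3}f(n^{-1/3}z)$. Tile $\Omega_n$ by squares of side $L$, leaving a margin of bounded width. On each tile, $\Gamma$ is within $o(1)$ of an affine function with gradient $\nabla f$. Glue near-optimal functions for $V_{\MM_n}(Q,\nabla f,\epsilon)$ by Lemma~\ref{lem:glue}. The result has oscillation at most $k$ for large $n$. By ($*$), the mass lost in the layers is negligible as $L\to\infty$ and $\epsilon\to0$. Lemma~\ref{lem:transfer} and \eqref{eq:Dk} now show that $D_k/n\ge\iint\sigma_{x,y}(\nabla f)-o(1)$ in probability. Hence $D_k/n\ge\cD(\kappa)-o(1)$ in probability.

\smallskip
\emph{Upper bound.} We choose parameters in the order $\delta,\epsilon,H,S,L_0$, and then let $n\to\infty$. Let $F$ be an optimizer in \eqref{eq:Dk} plus $\lfloor\delta(z_1+z_2)\rfloor$. The two partial derivatives of $F$ are positive measures, with total mass $O(n^{2/3})$ on $\Omega_n$. We first find a scale at which $F$ is usually almost affine.

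Take nested tilings by squares of sides $L_s=H^sL_0$ for $0\le s\le S$, again leaving a bounded margin. For a tile $Q$, let $\xi_Q$ be the average of $\nabla F$ over $Q$. Let $E_s$ be the expected average of $\sqrt{\xi_{Q,1}}+\sqrt{\xi_{Q,2}}$ over the tiles of side $L_s$. By concavity, $E_s$ is nondecreasing in $s$, and it is bounded independently of $S$ and $n$. So there is a deterministic $s=s(n)$ with $E_s-E_{s-1}\le C/S$.

If nonnegative numbers $a$ have average $\bar a$, then
\[
\operatorname{avg}|a-\bar a|\le2\sqrt{\bar a}\,\big(\operatorname{avg}(\sqrt a-\sqrt{\bar a})^2\big)^{1/2},\qquad \operatorname{avg}(\sqrt a-\sqrt{\bar a})^2=2\sqrt{\bar a}\,\big(\sqrt{\bar a}-\operatorname{avg}\sqrt a\big).
\]
Call a tile $Q$ of side $L=L_s$ \emph{good} if $\xi_Q\in[\delta/2,1/\delta]^2$ and the average of $|\xi_{Q'}-\xi_Q|$ over its $H^2$ subtiles is at most $1/H$. For large $S$ and $L_0$, Markov's inequality and the last display show that the expected fraction of tiles that are not good is $O(\delta)$.

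Let $Q^-$ be the concentric square of side $(1-\epsilon)L$. If $H$ is large, then on every good tile
\begin{equation}\label{eq:affine}
\operatorname*{osc}_{z\in Q^-}(F(z)-\xi_Q\cdot z)\le\epsilon|Q^-|^{1/2}.
\end{equation}
Indeed, suppose this fails along a sequence with $H\to\infty$, and rescale to the unit square. By compactness in $BV$, a subsequence converges in $L^1$, after adding constants, to a function with constant gradient $\lim\xi_Q$. Monotone functions that converge in $L^1$ to a continuous function converge locally uniformly. This is a contradiction.

By \eqref{eq:affine}, the mass of $J(F)$ inside $Q^-$ is at most $V_{\MM_n}(Q^-,\xi_Q,\epsilon)$. The remaining parts of $\Omega_n$ are controlled by ($*$). Lemma~\ref{lem:transfer} gives
\[
\EE D_k/n\le n^{-2/3}\,\EE\sum_{Q\text{ good}}|Q|\,\sigma_{x,y}(\xi_Q)+O(\sqrt\delta)+o_\epsilon(1),
\]
where $(x,y)$ is the location of $Q$.

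Now mollify $F$ at scale $\sqrt\epsilon L$. The result is smooth, with positive partial derivatives if $L_0$ is large. By \eqref{eq:affine}, its gradient is $\xi_Q+O(\sqrt\epsilon)$ on all but an $O(\sqrt\epsilon)$ fraction of each good tile. After rescaling and adding a constant, it is admissible for $\kappa+O(\delta)$. So for every realization, the normalized sum above is at most $\cD(\kappa+O(\delta))+o_\epsilon(1)$. Hence $\limsup\EE D_k/n\le\cD(\kappa)$. Together with the lower bound, this proves convergence in probability.

\smallskip
\emph{No loss of area.} Since $D_k$ is concave in $k$, the function $\cD$ is concave, and the rescaled column lengths converge to $\cD'$ wherever it exists. A decreasing sequence meets $O(n^{1/3})$ unit squares of $\Omega_n$. Thus ($*$) gives $\cD(\kappa)=O(\sqrt\kappa)$.

Next, cut each unit square into blocks of side $\eta$, and discard it if one of these blocks contains an increasing pair. By Proposition~\ref{prop:block} and ($*$), we discard $O(\sqrt\eta\,n)$ points on average. An increasing subsequence of the remaining points uses each block at most once, so it has length at most $Cn^{1/3}/\eta$. By \eqref{eq:count} and Lemma~\ref{lem:one}(a), $|\mathcal P_n|/n\to\iint_\WW\rho$. Therefore $\cD(C/\eta)\ge\iint_\WW\rho-O(\sqrt\eta)$. This completes the proof of Theorem~\ref{thm:shape}.

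\smallskip
\emph{Proof of Theorem~\ref{thm:exp}.} For small $\kappa$, we have $0<\cD(\kappa)<\iint_\WW\rho$. So $\kappa n^{1/3}$ decreasing sequences can cover a positive fraction of $\mathcal P_n$ but cannot cover all of it. This gives both lower bounds.

For the upper bounds, apply Proposition~\ref{prop:block} with $\eta=n^{-\delta/2}$ and $K$ large. With high probability, no block contains $K$ increasing points, and an increasing sequence meets $O(n^{1/3+\delta/2})$ blocks. By the moment bound in the same proposition, with high probability no block of side $n^{2/3}$ has more than $n^{1/3+\delta/2}$ points. A decreasing sequence meets $O(n^{1/3})$ such blocks. \qed

\section{The Local Limit}\label{sec:local}

We now prove Theorem~\ref{thm:local}. Fix a block $(i,i+R]\times(j,j+R]$ with $R$ constant. Put $x_k=\mu_k-k$ and $d=x_1-x_2=G_1+1$. By Lemma~\ref{lem:dtm}, the block is empty unless $G_1(i,j)\le2R+3$. We assume this from now on.

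\subsection{Two Paths Near Each Other}
For any $L\ge\lambda_1$, the dual Jacobi--Trudi identity gives
\[
s_\lambda(1^M)=\prod_{k<l\le L}(x_k-x_l)\prod_{k\le L}\frac{(M+k-1)!}{(x_k+L)!\,(M-1-x_k)!}.
\]
Thus, raising $x=x_1$ or $x=x_2$ by $1$ multiplies $s_\lambda(1^M)/d$ by $(M-1-x)\Theta(x)$, where
\[
\Theta(x)=\frac1{x+L+1}\prod_{l=3}^L\frac{x+1-x_l}{x-x_l}.
\]
If $x$ and all the $x_l$ move by at most $D\le(x-x_3)/4$, then $\log\Theta$ changes by $O(D/(x-x_3))$.

Let $\Theta_0=(q(M-g)(N-g))^{-1/2}$. Let $\mathcal G$ be the event that, at $(i,j)$,
\[
x_2-x_3\ge n^{1/10},\qquad|x_2-g|\le\sqrt n,\qquad|\Theta(x_2)/\Theta_0-1|\le n^{-1/50}.
\]
We claim that $\PP(G_1\le2R+3,\ \mathcal G^c)=o(1/n)$. For the first two conditions, this follows from Lemma~\ref{lem:one}(b) with $k=3$ and from Lemma~\ref{lem:one}(a). If only the third fails, shift both $x_1$ and $x_2$ by $\lfloor n^{1/20}\rfloor$, upward if $\Theta>\Theta_0$ and downward otherwise. Each of these maps is injective and multiplies the probability by at least $\exp(cn^{3/100})$. This proves the claim.

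The event $\mathcal G$ does not involve $x_1$. Put $c_n=\PP(\mathcal G,\,G_1=0)$. The Schur measure then gives
\[\PP(\mathcal G,\,G_1=h)=(1+o(1))\,c_n(h+1)^2\]
for bounded $h$.

On $\mathcal G$, consider one step along the bottom or left side of the block, and condition on the moves of $x_3,x_4,\dots$. By Lemma~\ref{lem:markov}, up to a factor $1+o(1)$, the coordinates $x_1,x_2$ move like two independent Bernoulli variables, reweighted by the ratio of the new value of $d$ to the old one. When a column is added, the odds of moving are $q(M-g)\Theta_0=\beta/(1-\beta)$. When a column is deleted, the odds of staying are $(N-g)\Theta_0=(1-\beta)/\beta$. For rows, $\alpha$ replaces $\beta$.

So, asymptotically, $d$ performs a Doob transform of the symmetric walk with step probabilities $v_{i+s}$ along the bottom side, and of the one with step probabilities $v'_{j+s}$ along the left side. The two walks are independent given their common starting value $h+1$.

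\subsection{From Walks to Points}
Let $\tau_s$ and $\tau'_s$ be the times at which these walks first go down by $s$. On $\mathcal G$, Lemma~\ref{lem:dtm} holds with equality for $K=2$. Together with \eqref{eq:count}, it shows that the number of points in $(i,i+a]\times(j,j+b]$ is
\[
\Big(h-\min_{0\le s\le a}G_1(i+s,j)-\min_{0\le s\le b}G_1(i,j+s)\Big)_+=\big(\#\{s:\tau_s\le a\}+\#\{s:\tau'_s\le b\}-h\big)_+.
\]
Relative to the corner, the points in the block are therefore those of the decreasing sequence $(\tau_s,\tau'_{h+1-s})$.

Let $\mathbb Q$ be the law of the untransformed walks. Let $\pi(a,a')$ be the $\mathbb Q$-probability that the first walk, started at time $a$, first goes down by $1$ at time $a'$. Define $\pi'$ similarly. Fix $a_1<\dots<a_m$ and $b_1<\dots<b_m$ in $[R]$. The points $(a_1,b_m),\dots,(a_m,b_1)$ are consecutive in the sequence exactly when, for some $s,s'\ge1$ with $h=s+s'+m-2$, we have $\tau_{s+l-1}=a_l$ and $\tau'_{s'+l-1}=b_l$ for all $l$.

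At times $a_m$ and $b_m$, the two values of $d$ are then $s'$ and $s$. So the Doob transforms contribute $ss'/(h+1)^2$. Up to a factor $1+o(1)$ and an additive error $o(1/n)$, the probability of this event is
\[
c_n\sum_{s\ge1}s\,\mathbb Q(\tau_s=a_1)\sum_{s'\ge1}s'\,\mathbb Q(\tau'_{s'}=b_1)\prod_{l<m}\pi(a_l,a_{l+1})\,\pi'(b_l,b_{l+1}).
\]
Let $Z$ be the displacement of the first walk at time $a_1-1$. By the reflection principle,
\[
\sum_{s\ge1}s\,\mathbb Q(\tau_s=a_1)=v_{i+a_1}\sum_{s\ge1}s\big(\mathbb Q(Z=s-1)-\mathbb Q(Z=s+1)\big)=v_{i+a_1}.
\]
The probability thus simplifies to
\begin{equation}\label{eq:pattern}
c_n\,v_{i+a_1}v'_{j+b_1}\prod_{l<m}\pi(a_l,a_{l+1})\,\pi'(b_l,b_{l+1}).
\end{equation}

Divide \eqref{eq:pattern} by its value for a single one of the $m$ points. By time reversal, $v_{i+a}\pi(a,a')/v_{i+a'}$ is the probability that the walk run backward from $a'$ has its first passage at $a$. Hence the ratio is exactly the probability assigned to this string of points in Theorem~\ref{thm:local}, with the chosen point as root.

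Finally, given $r$, take $R$ large and center the block at the root. The walks are recurrent, uniformly in $n$. So with probability close to $1$, the sequence $(I_m,J_{-m})$ leaves the square of radius $r$ in both directions by landing inside the block. The strings ending at these first exits give disjoint events, each of which determines the plot in the square. The additive errors sum to $o(n)$ over the $O(n^2)$ possible roots, while $|\mathcal P_n|/n$ converges to a positive constant. This proves Theorem~\ref{thm:local}. \qed

\section{Concluding Remarks}\label{sec:end}

\subsection{The First Row and Column}
Theorem~\ref{thm:shape} describes the bulk of the diagram. We have not proved that $\mathrm{LIS}(\mathcal P_n)/n^{1/3}$ or $\mathrm{LDS}(\mathcal P_n)/n^{2/3}$ converges, and Theorem~\ref{thm:exp} leaves a factor $n^{o(1)}$ in the upper bounds. Removing it would require large deviation estimates along monotone paths of blocks.

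\subsection{The Surface Tension}
We do not know a formula for $\sigma$. Theorem~\ref{thm:shape} uses it only through its definition, so it could be estimated from any one shape and any one value of $p$.

\subsection{Other Regions and Other Models}
Our estimates degenerate at the boundary of the liquid region, where other exponents may appear. It is also natural to ask whether Theorem~\ref{thm:shape} holds with the same $\sigma$ for the $q$-Demazure products studied by Tikhonov \cite{Tikhonov}. There the stripes need not be exactly decreasing, so Lemma~\ref{lem:transfer} may fail.

\end{document}
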